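\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sv}{\mathbb S}
\newcommand{\Tc}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Three-dimensional steady compressible flow driven by a sliding wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady Navier--Stokes equations of an isentropic gas in a bounded 3D domain whose impermeable wall slides with a prescribed velocity. A weak solution is shown to exist for every smooth wall velocity, however large, and every adiabatic exponent $\gamma>1$. Its dissipation rate obeys a bound of Kolmogorov type, with a constant independent of the Reynolds and Mach numbers. The proof uses a background flow whose thickness is chosen, at each point of the wall, by the solution itself.
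\end{abstract}

\maketitle

\section{INTRODUCTION}

Many flows are kept in motion by a sliding wall. Driven cavities, journal bearings and centrifuges are familiar examples. For an incompressible fluid, the theory of Leray \cite{Le} and Hopf \cite{Ho} provides a steady state at every wall speed. For a gas with the usual pressure law, the corresponding theorem has been missing.

Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary and outer normal $\mathbf n$. We seek a density $\rho\ge0$ and a velocity $u$ such that
\begin{equation}\label{NS}
\begin{split}
\dv(\rho u\otimes u)+\nabla\rho^\gamma&=\dv\Sv(\nabla u)+\rho f,\\
\dv(\rho u)&=0,
\end{split}
\end{equation}
together with
\begin{equation}\label{BC}
u=b\quad\text{on }\partial\Omega,\qquad \int_\Omega\rho\,dx=M.
\end{equation}
Here $\Sv(\nabla u)=\mu(\nabla u+\nabla u^{\top})+\lambda(\dv u)I$, with $\mu>0$ and $2\mu+3\lambda\ge0$. The force $f$ is bounded, the mass $M$ is positive, and the wall velocity $b$ is smooth with $b\cdot\mathbf n=0$.

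A heuristic argument in three steps suggests that solutions are bounded. Write $\D$ for the Dirichlet integral of $u$, and $P$ for the integral of the pressure plus the kinetic energy. First, by Kolmogorov's scaling, the power supplied by the wall should be proportional to the density of the gas next to it. Second, that density is limited by the load on the wall, so it should be at most of order $P^{1/\gamma}$. Third, at fixed mass, $P$ should not be much larger than $\D$. This would give $\D\lesssim\D^{1/\gamma}$, which is a bound exactly when $\gamma>1$. The difficulty is that the density may concentrate. Hopf's method absorbs the convective term in a layer whose thickness is inversely proportional to the density, and no pointwise bound on the density is available.

The case $b=0$ is well understood. Lions \cite{Li} obtained weak solutions for $\gamma>5/3$. The range was enlarged by Novo and Novotn\'y \cite{NN} for potential forces, and by Frehse, Steinhauer and Weigant \cite{FSW} to $\gamma>4/3$. All $\gamma>1$ were reached by Jiang and Zhou \cite{JZ} in a periodic box and by Plotnikov and Weigant \cite{PW} in a bounded domain. For $b\ne0$ there are perturbative results, such as \cite{PRS,MP}. Large boundary data were treated by Feireisl and Novotn\'y \cite{FN}, who also allow inflow and outflow, and in a lubrication problem by Ciuperca, Feireisl, Jai and Petrov \cite{CFJP}. Both works replace $\rho^\gamma$ by a hard-sphere pressure, which blows up at a finite density and so keeps $\rho$ bounded. We know of no existence theorem for \eqref{NS}--\eqref{BC} with general large $b$, for any value of $\gamma$.

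In this paper we prove such a theorem for all $\gamma>1$. The starting point is an idea of Fan, Jolly and Pakzad \cite{FJP}. They studied incompressible shear flow over a wall with a random, unbounded speed $X_t$, for which no fixed boundary layer is thin enough. They let the thickness of the background flow depend on the current state, $\delta_t=\nu U/(X_t^2+U^2)$, so that the Reynolds number of the layer stays small on every sample path. In our problem the unbounded quantity belongs to the unknown, and we let the thickness depend on the solution. A single thickness, chosen as a function of $\|\rho\|_{L^6}$, handles pressures that grow faster than $\rho^3$. To reach every $\gamma>1$ we let the thickness vary along the wall. It is the largest Lipschitz function for which the velocity in the layer stays below a prescribed threshold.

Several other ideas are borrowed. Vasseur and Yang \cite{VY} decompose the wall according to the local dissipation in their study of the incompressible inviscid limit. Potential estimates for the pressure, and their combination with the mass constraint, come from \cite{PS,BN,FSW,JZ,PW}. The test function in Lemma \ref{L:local} is an anisotropic variant of the reflected ones in \cite{FSW,PW}. The regularization and the compactness argument are those of Lions \cite{Li} and Feireisl \cite{Fe}; see also \cite{NS}.

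\subsection*{Organization of this paper}
Section 2 defines weak solutions and constructs the background flow, and Section 3 states the theorem. In Section 4 the dissipation is bounded in terms of $P$. Section 5 closes the estimate, and Section 6 constructs the solution. Some remaining questions are collected in Section 7. The Appendix contains the proof of a compactness lemma.

\section{Definitions and Notations}

We write $\gamma'=\gamma/(\gamma-1)$ and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Integrals are over $\Omega$ unless stated otherwise, and balls are open. Fix $\ell_0\in(0,1]$ so small that, in the strip $\{\dist(x,\partial\Omega)\le2\ell_0\}$, the nearest boundary point $x'$ and the distance to it are smooth coordinates. Let $d\in C^\infty(\overline\Omega)$ equal that distance in the strip and exceed $2\ell_0$ elsewhere. Extend $b$ to a field in $C_c^\infty(\R^3)$ and put $\mathbf A=d\,b\times\nabla d$. Since $b$ is tangential,
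\[
\mathbf A=0\quad\text{and}\quad\curl\mathbf A=b\qquad\text{on }\partial\Omega .
\]
Outside $\Omega$ we set $\rho=0$ and $u=b$. A \emph{renormalizing function} is a $\Gamma\in C^1[0,\infty)$ with $\Gamma(0)=0$ whose derivative is constant for large arguments.

We use four standard facts. The first is Schur's test for $V^{1/2}(-\Delta)^{-1}V^{1/2}$, with test function $V^{1/2}$. For the others see \cite[Section III.3]{Ga}, \cite{DL} and \cite[Chapter VI, Theorem 2]{St}, in that order.

\begin{prop}\label{P:facts}
\begin{enumerate}
\item[(i)] If $V\ge0$ vanishes outside a bounded set $E$ and $g\in H^1(\R^3)$, then
\[
\int_{\R^3}Vg^2\le\frac1{4\pi}\Big(\sup_{y\in E}\int_{\R^3}\frac{V(x)}{|x-y|}\,dx\Big)\int_{\R^3}|\nabla g|^2 .
\]
\item[(ii)] If $1<s<\infty$ and $q\in L^s(\Omega)$ has mean zero, then $\|q\|_s\le C\|\nabla q\|_{W^{-1,s}}$.
\item[(iii)] Let $0\le\varrho\in L^2(\R^3)$, $u\in H^1(\R^3)$ and $\dv(\varrho u)=F\in L^1(\R^3)$. Then every renormalizing function satisfies $\dv(\Gamma(\varrho)u)+(\varrho\Gamma'(\varrho)-\Gamma(\varrho))\dv u=\Gamma'(\varrho)F$.
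\item[(iv)] For a closed set $F\subset\R^N$ there is a smooth function on $\R^N\setminus F$, comparable to $\dist(\cdot,F)$, whose derivatives of order $k$ are bounded by $C_k\dist(\cdot,F)^{1-k}$. The constants do not depend on $F$.
\end{enumerate}
\end{prop}

\subsection*{Weak solutions}
For $0\le\varepsilon\le1$ we consider the pressure $p=p_\varepsilon(\rho)=\rho^\gamma+\varepsilon\rho^4$. The system \eqref{NS} is the case $\varepsilon=0$. We abbreviate $\Sv=\Sv(\nabla u)$ and $\Tc=\rho u\otimes u+pI$.

\begin{definition}
A \emph{weak solution} with pressure $p_\varepsilon$ is a pair $\rho\ge0$, $u\in H^1(\Omega)$ that satisfies \eqref{BC}, has $\Tc\in L^1(\Omega)$, and obeys
\begin{align}
\int\Gamma(\rho)\,u\cdot\nabla\phi&=\int\big(\rho\Gamma'(\rho)-\Gamma(\rho)\big)\phi\dv u,\label{cont}\\
\int\Tc:\nabla\varphi&=\int\Sv:\nabla\varphi-\int\rho f\cdot\varphi\label{mom}
\end{align}
for all renormalizing functions $\Gamma$, all $\phi\in C^1(\overline\Omega)$ and all $\varphi\in C_c^1(\Omega;\R^3)$. It is \emph{regular} if in addition $\rho\in L^6(\Omega)$ and $p\in L^2(\Omega)$.
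\end{definition}

Let $\beta$ be continuous and nondecreasing, with $\beta(0)=0$ and $\beta(\rho)\in L^2$. Then \eqref{cont} implies
\begin{equation}\label{beta}
\int\beta(\rho)\dv u=0 .
\end{equation}
To see this, take $\phi=1$ and $\Gamma(z)=z\int_0^z\beta_j(t)t^{-2}dt$, where $\beta_j(z)=(\beta(\min(z,j))-1/j)_+$, and let $j\to\infty$.

For a regular solution $\Tc\in L^2$, so \eqref{mom} holds for all $\varphi\in H_0^1$. Also $\rho u\in L^3$ and $|u|^2\in W^{1,3/2}$, so $\int\rho u\cdot\nabla|u|^2=0$. With \eqref{beta} this gives
\begin{equation}\label{Tu}
\int\Tc:\nabla u=0 .
\end{equation}
Finally, $\int\rho=M$ implies $p\le p_1(2M/|\Omega|)$ on at least half of $\Omega$. Proposition \ref{P:facts}(ii) therefore gives, for $p\in L^s$ and uniformly in $\varepsilon$,
\begin{equation}\label{press}
\|p\|_s\le C\big(1+\|\nabla p\|_{W^{-1,s}}\big),\qquad C=C(\Omega,M,\gamma,s).
\end{equation}

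\subsection*{Solution-dependent background flow}
The thickness of the layer is supplied by the next lemma. We fix $\tau=1/(2\gamma')$.

\begin{lem}\label{L:delta}
Let $0<\ell\le\ell_0$, and let $\m$ be a Borel measure on $\R^3$ of total mass at most one. There is a $\frac12$-Lipschitz function $\delta:\R^3\to[0,\ell]$, smooth where it is positive, such that
\begin{equation}\label{delta}
|\nabla^2\delta|\le\frac C\delta,\qquad
\m\big(B(x,2\delta(x))\big)\le C\ell^{1+\tau}\delta(x)^{1-\tau},\qquad
\int_{\partial\Omega}\Big(\frac\ell\delta\Big)^{1+\tau/2}dS\le C .
\end{equation}
The constant depends only on $\Omega$ and $\gamma$.
\end{lem}

\begin{proof}
Call $h:\R^3\to[0,\ell]$ admissible if it is $1$-Lipschitz and $\m(B(x,2h(x)))\le\ell^{1+\tau}h(x)^{1-\tau}$ for all $x$. The zero function is admissible. The supremum $h_*$ of all admissible functions is admissible too, because the balls are open. We claim that
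\begin{equation}\label{reverse}
h_*(x_0)\le\sigma,\quad 0<\sigma\le\ell/3\qquad\Longrightarrow\qquad
N:=\m\big(B(x_0,6\sigma)\big)>\tfrac1{63}\ell^{1+\tau}\sigma^{1-\tau}.
\end{equation}
Let $\mathfrak n$ be the image of $\m|_{B(x_0,6\sigma)}$ under $x\mapsto|x-x_0|$. By the weak type $(1,1)$ maximal inequality on the line, there is $R\in[2\sigma,3\sigma]$ such that
\[
\mathfrak n\big((R-t,R+t)\big)\le7Nt/\sigma\qquad\text{for all }t>0 .
\]
Consider the cone $h(x)=(R-|x-x_0|)_+\le3\sigma$. The ball $B(x,2h(x))$ lies in $B(x_0,6\sigma)$, and its points $y$ satisfy $\big||y-x_0|-R\big|<3h(x)$. Its measure is therefore at most $21Nh(x)/\sigma$. If the conclusion of \eqref{reverse} failed, this would be at most $\frac13\ell^{1+\tau}\sigma^{-\tau}h(x)\le\ell^{1+\tau}h(x)^{1-\tau}$. Then $h$ would be admissible, although $h(x_0)>h_*(x_0)$. This proves the claim.

Fubini's theorem gives $\int_{\partial\Omega}\m(B(x',6\sigma))\,dS\le C\sigma^2$. By \eqref{reverse}, the set $\{x'\in\partial\Omega:h_*(x')\le\sigma\}$ has area at most $C(\sigma/\ell)^{1+\tau}$. Hence $h_*$ satisfies the last two inequalities of \eqref{delta}.

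To smooth $h_*$, apply Proposition \ref{P:facts}(iv) to its epigraph in $\R^4$. The distance from $(x,0)$ to the epigraph lies between $h_*(x)/\sqrt2$ and $h_*(x)$. Restricting to $\R^3\times\{0\}$ and multiplying by a small constant, we obtain $\delta$ with $ch_*\le\delta\le h_*$ and the required derivative bounds.
\end{proof}

Given a weak solution and a parameter $\Lambda\ge1$, put
\[
v=u-b,\qquad\D=\|\nabla v\|_2^2+\frac\Lambda{\ell_0},\qquad\ell=\frac\Lambda\D,\qquad\m=\frac{|\nabla v|^2\,dx}\D ,
\]
and let $\delta$ be given by Lemma \ref{L:delta}. The \textbf{boundary layer} is $\Omega_\delta=\{x\in\Omega:d(x)<\delta(x)\}$. With $m=5\gamma'$, we define in $\Omega_\delta$
\[
\psi=1-\frac d\delta,\qquad w=\frac{\psi^m}\delta,\qquad\chi=\psi^{m+1},
\]
and extend these functions by zero to $\Omega$. The \textbf{background flow} is
\[
\Phi=\curl\big(\psi^{m+2}\mathbf A\big).
\]

For $x\in\Omega_\delta$ we have $\frac23\delta(x')\le\delta(x)\le2\delta(x')$ and $d(x)<2\delta(x')$. Integrating along the normals, we deduce from \eqref{delta} that
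\begin{equation}\label{cost}
\int_{\Omega_\delta}\Big(\frac\ell\delta\Big)^{q}\frac{dx}\delta\le C\qquad\text{for }0\le q\le1+\frac\tau2 .
\end{equation}
In $\Omega_\delta$ we also have $|\nabla\psi|\le C/\delta$, $|\nabla^2\psi|\le C/\delta^2$, $-\nabla\psi\cdot\nabla d\ge1/(2\delta)$ and $|\mathbf A|\le C\delta$. Consequently
\begin{equation}\label{Phi}
|\Phi|\le C,\qquad|\nabla\Phi|+|\nabla\chi|\le Cw,\qquad-\nabla\chi\cdot\nabla d\ge w/2 .
\end{equation}
The functions $\Phi$ and $\chi$ belong to $C^1(\Omega)$, and $w\in L^2$ by \eqref{cost}, so they belong to $H^1(\Omega)$. They are continuous up to the boundary wherever $\delta>0$, which is almost everywhere on $\partial\Omega$. Thus
\[
\dv\Phi=0,\qquad u-\Phi\in H_0^1,\qquad1-\chi\in H_0^1 .
\]

The choice of $\delta$ limits the velocity in the layer. For $x\in\Omega_\delta$, the function $v$ vanishes on a fixed fraction of $B(x,2\delta(x))$. Poincar\'e's inequality and \eqref{delta} give
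\begin{equation}\label{W}
\int_{B(x,2\delta(x))}\Big(|\nabla u|^2+\frac{|u|^2}{\delta(x)^2}\Big)\le CW(x)^2\delta(x),\qquad
W^2:=\Lambda\Big(\frac\ell\delta\Big)^{\tau}\ge1 .
\end{equation}

\section{Statement of the Results}

\begin{thm}\label{T:main}
Let $\gamma>1$, $M>0$ and $f\in L^\infty(\Omega;\R^3)$, and let $b$ be any smooth tangential field on $\partial\Omega$. Then \eqref{NS}--\eqref{BC} has a weak solution. It satisfies
\begin{equation}\label{main1}
\|u\|_{H^1}+\|\rho^\gamma\|_s+\|\rho|u|^2\|_s\le C,
\end{equation}
where $s>1$ depends only on $\gamma$, and $C$ depends only on the data.

Moreover, if $f=0$ and the wall velocity is $Ub$ with $U>0$, the solution can be chosen so that
\begin{equation}\label{main2}
\mu\int|\nabla u|^2\le C_0\big(\mu U^2+\rho_*U^3\big),\qquad
\rho_*=U^{2/(\gamma-1)}+\Big(\int(\rho^\gamma+\rho|u|^2)\Big)^{1/\gamma}.
\end{equation}
The constant $C_0$ depends only on $\Omega$, $b$, $\gamma$ and $\lambda/\mu$.
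\end{thm}

No smallness, symmetry or topological assumption is made. For $b=0$ we recover the range of exponents of \cite{PW}.

\begin{re}
Estimate \eqref{main2} is a compressible counterpart of the bound of Doering and Constantin \cite{DC}, which Wang \cite{Wa} extended to general domains. At large Reynolds number it bounds the drag coefficient, formed with the density $\rho_*$, uniformly in the Mach number. Since $\rho_*$ depends on the solution, we do not claim a bound in terms of the data that is uniform in $\mu$.
\end{re}

\section{A bound on the energy dissipation}

In this section $(\rho,u)$ is a regular solution with pressure $p_\varepsilon$. Constants depend only on $\Omega$, $b$, $\gamma$, $\lambda/\mu$ and an upper bound for $\|f\|_\infty$. They do not depend on $\mu$, $M$, $\varepsilon$ or $\Lambda$. We set
\[
\Pi=1+p+\rho|u|^2,\qquad P=\int\Pi,\qquad X=\int\Pi w,\qquad Y=\frac{\mu\D}{\Lambda^{1/2}} .
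\]
All of these are finite, $P\ge|\Omega|$, and $\rho\le p^{1/\gamma}\le\Pi$.

We first introduce local averages in the layer. For $x\in\Omega_\delta$ and $k=1,2$, let
\[
r(x)=\frac{\delta-d}8=\frac{\psi\delta}8,\qquad[F]_k(x)=r(x)^{-3}\int_{\Omega\cap B(x,kr(x))}F .
\]
A point $y\in\Omega\cap B(x,2r(x))$ satisfies $\frac58\le r(y)/r(x)\le\frac{11}8$ and $|\delta(y)-\delta(x)|\le\delta(x)/8$. So $y\in\Omega_\delta$, and $w(y)$ is comparable to $w(x)$. By Fubini's theorem, every $F\ge0$ satisfies
\begin{equation}\label{fubini}
\int Fw\le C\int_{\Omega_\delta}[F]_1w,\qquad\int_{\Omega_\delta}[F]_2w\le C\int Fw .
\end{equation}
From \eqref{W} we obtain
\begin{equation}\label{loc}
r^{-3}\int_{B(x,2r)}\big(|u|^2+r^2|\nabla u|^2\big)\le\frac{CW^2}{\psi^3},\qquad
\big[|\Sv|^2\big]_2^{1/2}\le\frac{C\mu W}{\psi^{3/2}\delta}.
\end{equation}

Testing \eqref{mom} with $u-\Phi$ and using \eqref{Tu} gives the energy identity
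\begin{equation}\label{energy}
\int\Sv:\nabla u=\underbrace{\int\Sv:\nabla\Phi}_{\rm I}-\underbrace{\int\rho u\otimes u:\nabla\Phi}_{\rm II}+\underbrace{\int\rho f\cdot(u-\Phi)}_{\rm III}.
\end{equation}
The three terms are treated in turn.

\subsection*{Term I}
By \eqref{loc} and \eqref{cost},
\begin{equation}\label{visc0}
\int_{\Omega_\delta}\big[|\Sv|^2\big]_2^{1/2}w\le C\mu\int_{\Omega_\delta}\frac W{\delta^2}\le\frac{C\mu\Lambda^{1/2}}\ell=CY .
\end{equation}
Since $\D\ge\Lambda\ge1$, we also have $\int|\Sv|\le C\mu\D^{1/2}\le CY$. With \eqref{fubini}, the Cauchy--Schwarz inequality and \eqref{Phi}, this yields
\begin{equation}\label{visc}
\int|\Sv|(1+w)\le CY,\qquad\text{and so}\qquad|{\rm I}|\le CY .
\end{equation}

\subsection*{Term II}
By \eqref{Phi}, $|{\rm II}|\le C\int\rho|u|^2w$. The next lemma says that, in any small ball, the kinetic energy behaves as if the density were bounded by the local stress raised to the power $1/\gamma$.

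\begin{lem}\label{L:local}
Let $1\le s\le1+1/(3\gamma')$ and $\vartheta=s-1+1/\gamma$. Let $B_r$ and $B_{2r}$ be balls centered at $x_0\in\Omega$, with $d(x_0)+2r\le\ell_0$. Then
\[
\int_{\Omega\cap B_r}(\rho|u|^2)^s\le C\mathcal N^\vartheta\int_{B_{2r}}\big(|u|^2+r^2|\nabla u|^2\big),
\]
where
\[
\mathcal N=r^{-3}\int_{\Omega\cap B_{2r}}\Pi+\Big(r^{-3}\int_{\Omega\cap B_{2r}}|\Sv|^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Fix $y\in\Omega\cap B_r$ and put $\alpha=1/\gamma$. For $x\in\Omega\cap B_{2r}$ define
\[
a_\pm=\frac{d(x)\pm d(y)}r,\qquad\xi=\frac{|x-y|^2}{r^2},\qquad\Delta_\pm=|a_\pm|+\xi,\qquad\phi=\sum_\pm a_\pm\Delta_\pm^{-\alpha}.
\]
The terms with the plus sign are omitted if $B_{2r}\subset\Omega$. In either case the $\Delta_\pm$ that occur are at most $17$. The function $\phi$ is bounded and vanishes on $\partial\Omega\cap B_{2r}$. Differentiation gives $r\nabla\phi=J\nabla d+\mathbf R$, where
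\[
J=\sum_\pm\Delta_\pm^{-\alpha}\Big(1-\alpha\frac{|a_\pm|}{\Delta_\pm}\Big),\qquad
\mathbf R=-\alpha\sum_\pm a_\pm\Delta_\pm^{-\alpha-1}\,r\nabla\xi .
\]
Since $\Delta_+\ge\Delta_-$ and $|r\nabla\xi|\le2\Delta_\pm^{1/2}$,
\[
(1-\alpha)\Delta_-^{-\alpha}\le J\le2\Delta_-^{-\alpha},\qquad|\mathbf R|\le2\sum_\pm\Delta_\pm^{1/2-\alpha}\le CJ^{1/2}.
\]
In the coordinates of the strip, $\Delta_-\ge c\,(|a_-|+|x'-y'|^2/r^2)$. The function $(|a|+|z|^2)^{-2\alpha}$ of $(a,z)\in\R\times\R^2$ is locally integrable because $\alpha<1$. Hence $\int_{\Omega\cap B_{2r}}J^2\le Cr^3$.

Let $\zeta\in C_c^\infty(B_{2r})$ satisfy $0\le\zeta\le1$, $\zeta=1$ on $B_r$ and $|\nabla\zeta|\le C/r$. Then $\varphi=r\zeta\phi\nabla d$ belongs to $H_0^1$. With $u_n=u\cdot\nabla d$, Young's inequality gives
\[
\Tc:\nabla\varphi\ge\zeta\Big(J(p+\rho u_n^2)-CJ^{1/2}(p+\rho|u_n||u|)\Big)-C\Pi\ge\tfrac12\zeta Jp-C\Pi .
\]
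The right side of \eqref{mom} is at most $C\int_{\Omega\cap B_{2r}}(|\Sv|(1+J)+\Pi)\le Cr^3\mathcal N$. Put $\omega=|x-y|/r$. Since $\Delta_-\le4\omega$, we have proved that
\begin{equation}\label{morrey}
\int_{\Omega\cap B_r}p\,\omega^{-\alpha}\le Cr^3\mathcal N .
\end{equation}

Now let $V=\rho(\rho|u|^2)^{s-1}\mathbf 1_{\Omega\cap B_r}$. Then
\[
V\omega^{-1}\le(p\,\omega^{-\alpha})^\alpha\,\Pi^{s-1}\,\omega^{-(1-\alpha^2)}.
\]
The restriction on $s$ means that $1-\vartheta\ge\frac23(1-\alpha)$, so $(1-\alpha^2)/(1-\vartheta)\le\frac32(1+\alpha)<3$. Apply H\"older's inequality with exponents $1/\alpha$, $1/(s-1)$ and $1/(1-\vartheta)$. By \eqref{morrey} we get $\int V|x-y|^{-1}dx\le Cr^2\mathcal N^\vartheta$. The lemma follows from Proposition \ref{P:facts}(i) applied to $\zeta u$.
\end{proof}

Apply the lemma on the balls $B(x,r(x))$, multiply by $w$ and integrate. Using \eqref{fubini}, \eqref{loc}, \eqref{visc0} and H\"older's inequality, we find
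\[
\int(\rho|u|^2)^sw\le C\Big(\int_{\Omega_\delta}\big(W^2\psi^{-3}\big)^{1/(1-\vartheta)}w\Big)^{1-\vartheta}(X+Y)^\vartheta .
\]
Here $1/(1-\vartheta)\le\frac32\gamma'$. So the negative power of $\psi$ is absorbed by $\psi^m$, and the power of $\ell/\delta$ is at most $3/4$. By \eqref{cost},
\begin{equation}\label{kin}
\int(\rho|u|^2)^sw\le C\Lambda(X+Y)^{s-1+1/\gamma}\qquad\text{for }1\le s\le1+\frac1{3\gamma'} .
\end{equation}

It remains to bound $X$, which measures the load on the wall. Test \eqref{mom} with $\varphi=(1-\chi)\nabla d$. By \eqref{Phi},
\[
\Tc:\nabla\varphi\ge\tfrac12pw-C\rho|u|^2w-C\Pi .
\]
The right side of \eqref{mom} is at most $C(Y+P)$ by \eqref{visc}, and $\int w\le C$. Therefore, by \eqref{kin} with $s=1$,
\[
X\le C\Big(P+Y+\int\rho|u|^2w\Big)\le C(P+Y)+C\Lambda(X+Y)^{1/\gamma}.
\]
Since $\gamma>1$, Young's inequality gives
\begin{equation}\label{X}
X\le C\big(P+Y+\Lambda^{\gamma'}\big).
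\end{equation}
We insert this in \eqref{kin} and use $\Lambda Y^{1/\gamma}\le Y+\Lambda^{\gamma'}$ to conclude that
\[
|{\rm II}|\le C\big(\Lambda P^{1/\gamma}+Y+\Lambda^{\gamma'}\big).
\]

\subsection*{Term III}
Since $\Phi$ is bounded, $|{\rm III}|\le C\|f\|_\infty\int\rho(1+|u|)$.

\medskip
These estimates combine into the main result of the section.

\begin{lem}\label{L:diss}
There is a constant $\Lambda\ge1$ such that every regular solution satisfies
\begin{equation}\label{diss}
\mu\D\le C\Big(\mu+P^{1/\gamma}+\|f\|_\infty\int\rho(1+|u|)\Big).
\end{equation}
\end{lem}

\begin{proof}
The quadratic form $\Sv(A):A$ is nonnegative, and $v\in H_0^1$. Hence
\[
\mu\|\nabla v\|_2^2\le\int\Sv(\nabla v):\nabla v\le2\int\Sv:\nabla u+C\mu .
\]
By \eqref{energy} and the estimates of the three terms,
\[
\mu\D\le C_1\Lambda^{-1/2}\mu\D+C\Big(\mu\Lambda+\Lambda P^{1/\gamma}+\Lambda^{\gamma'}+\|f\|_\infty\int\rho(1+|u|)\Big),
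\]
where $C_1\ge1$ does not depend on $\Lambda$. Take $\Lambda=4C_1^2$ and recall that $P\ge|\Omega|$.
\end{proof}

\section{Estimation of the kinetic energy and the pressure}

From now on $\Lambda$ is fixed as in Lemma \ref{L:diss}, and constants may also depend on $\mu$ and $M$.

\begin{prop}\label{P:apriori}
There is $s\in(1,2)$, depending only on $\gamma$, such that every regular solution satisfies
\[
\|u\|_{H^1}+\|p\|_s+\|\rho|u|^2\|_s\le C,
\]
with $C$ independent of $\varepsilon\in[0,1]$.
\end{prop}

\begin{proof}
Let $\kappa=\frac12(1+1/\gamma)<1$. Since $\int\rho|u|\le(MP)^{1/2}$, estimates \eqref{diss} and \eqref{X} give
\begin{equation}\label{DP}
\D\le CP^\kappa,\qquad X+Y\le CP .
\end{equation}
Choose $s\in(1,1+1/(3\gamma')]$ so close to one that
\[
\alpha:=\frac{1-\kappa}\gamma+s(1+\kappa)-1<1 .
\]
This is possible because $(1-\kappa)/\gamma+\kappa<1$. We estimate the kinetic energy separately on $\{\psi>1/2\}$ and on $\Omega_+=\{x\in\Omega:\psi\le1/2\}$.

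On the first set $w\ge2^{-m}$. So \eqref{kin} and \eqref{DP} give
\begin{equation}\label{near}
\int_{\{\psi>1/2\}}(\rho|u|^2)^s\le CP^{s-1/\gamma'}.
\end{equation}

For the second set, fix $y\in\Omega$ and let $Z(x)=(x-y)|x-y|^{-\alpha}$. This field is bounded and belongs to $H^1(\Omega)$, with norms bounded uniformly in $y$. Its gradient is symmetric, and $\nabla Z\ge(1-\alpha)|x-y|^{-\alpha}I$. Testing \eqref{mom} with $(1-\chi)Z$ and using \eqref{Phi} and \eqref{visc}, we obtain
\[
\int(1-\chi)\frac{p+\rho|u|^2}{|x-y|^\alpha}\,dx\le C\Big(\int(\Pi+|\Sv|)w+\|\Sv\|_2+M\Big)\le CP .
\]
Since $1-\chi\ge1/2$ on $\Omega_+$, it follows that $\int_{\Omega_+}\Pi|x-y|^{-\alpha}dx\le CP$. Now put
\[
V=\rho^{1-\kappa}(\rho|u|^2)^{s(1+\kappa)-1}\mathbf 1_{\Omega_+}\le\Pi^\alpha\mathbf 1_{\Omega_+}.
\]
By H\"older's inequality,
\[
\int\frac V{|x-y|}\,dx\le\Big(\int_{\Omega_+}\frac\Pi{|x-y|^\alpha}\,dx\Big)^\alpha\Big(\int\frac{dx}{|x-y|^{1+\alpha}}\Big)^{1-\alpha}\le CP^\alpha .
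\]
Proposition \ref{P:facts}(i) and \eqref{DP} then give $\int V|u|^2\le CP^{\alpha+\kappa}$. On $\Omega_+$ we have the identity $(\rho|u|^2)^s=\rho^{\kappa/(1+\kappa)}(V|u|^2)^{1/(1+\kappa)}$. Using the mass constraint,
\begin{equation}\label{far}
\int_{\Omega_+}(\rho|u|^2)^s\le CP^{(\alpha+\kappa)/(1+\kappa)},\qquad
\frac{\alpha+\kappa}{1+\kappa}=s-\frac{1-\kappa}{(1+\kappa)\gamma'}<s .
\end{equation}

By \eqref{near} and \eqref{far}, $\|\rho|u|^2\|_s\le CP^\sigma$ for some $\sigma\in[\frac12,1)$. The momentum equation and \eqref{press} give
\[
\|p\|_s\le C\big(1+\|\rho|u|^2\|_s+\|\Sv\|_2+\|\rho\|_s\big)\le CP^\sigma+C\|p\|_s^{1/\gamma},
\]
so $\|p\|_s\le CP^\sigma$ as well. Thus $P\le CP^\sigma$. Since $P$ is finite, $P\le C$, and the proposition follows from \eqref{DP}.
\end{proof}

\section{Construction of the solution}

We pass to the limit twice. Both passages use the following form of the Lions--Feireisl compactness theorem, which is proved in the Appendix.

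\begin{lem}\label{L:compact}
Let $1<s<2$, and let $\varepsilon_j\in[0,1]$ be constant or tend to zero. Let $\rho_j\ge0$ and $u_j$ satisfy \eqref{BC}, put $p_j=p_{\varepsilon_j}(\rho_j)$, and assume that
\[
\|u_j\|_{H^1}+\|p_j\|_s+\|\rho_j|u_j|^2\|_s\le C .
\]
Assume also one of the following.
\begin{enumerate}
\item[(a)] Each $(\rho_j,u_j)$ is a weak solution with pressure $p_{\varepsilon_j}$.
\item[(b)] The sequence $\rho_j$ is bounded in $L^2$, and $\int\beta(\rho_j)\dv u_j\le0$ for every continuous nondecreasing bounded $\beta$ with $\beta(0)=0$. Equation \eqref{mom} holds up to an error $o(1)\|\varphi\|_{W^{1,s'}}$, and $|\int\rho_ju_j\cdot\nabla\phi|\le o(1)\|\phi\|_{W^{1,s'}}$ for $\phi\in C^1(\overline\Omega)$, where $s'=s/(s-1)$.
\end{enumerate}
Then, along a subsequence, $u_j\rightharpoonup u$ in $H^1$ and $\rho_j\to\rho$ in $L^1$. The limit is a weak solution with pressure $p_\varepsilon$, where $\varepsilon=\lim\varepsilon_j$. Moreover $p_j\rightharpoonup p_\varepsilon(\rho)$ and $\rho_j|u_j|^2\rightharpoonup\rho|u|^2$ in $L^s$.
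\end{lem}

\subsection{Regular solutions for $\varepsilon>0$}
Fix $\varepsilon\in(0,1]$. Let $\eta\in(0,1)$ and $\bar\rho=M/|\Omega|$. Given $u$ in $\mathcal X=\{u\in C^1(\overline\Omega;\R^3):u\cdot\mathbf n=0\}$, let $\rho$ solve
\begin{equation}\label{reg1}
\eta(\rho-\bar\rho)-\eta\Delta\rho+\dv(\rho u)=0,\qquad\partial_{\mathbf n}\rho=0 .
\end{equation}
The adjoint Neumann problem, for $\eta-\eta\Delta-u\cdot\nabla$, obeys the maximum principle. By the Fredholm alternative and duality, \eqref{reg1} has a unique solution $\rho\in W^{2,6}$, and $\rho\ge0$. Integration gives $\int\rho=M$. By elliptic estimates, the map $u\mapsto\rho$ is continuous and bounded on bounded sets.

Multiplying \eqref{reg1} by $\Gamma'(\rho)$, for a smooth convex $\Gamma$, gives
\[
\int(\rho\Gamma'-\Gamma)\dv u=-\eta\int\Gamma''|\nabla\rho|^2-\eta\int(\rho-\bar\rho)\big(\Gamma'(\rho)-\Gamma'(\bar\rho)\big).
\]
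We take $\Gamma(z)=z^2$, and also $\Gamma(z)=z\int_0^z\beta(t)t^{-2}dt$ with $\beta$ smooth, nondecreasing and zero near the origin. By approximation,
\begin{equation}\label{reg2}
2\eta\|\nabla\rho\|_2^2\le-\int\rho^2\dv u,\qquad\int\beta(\rho)\dv u\le0
\end{equation}
for every continuous nondecreasing $\beta$ with $\beta(0)=0$.

Put $\mathcal C(\rho,u)=\frac12\dv(\rho u\otimes u)+\frac12\rho u\cdot\nabla u$. Let $\mathcal Tu=\hat u\in W^{2,6}$ solve the Lam\'e system
\[
-\dv\Sv(\nabla\hat u)=\rho f-\nabla p_\varepsilon(\rho)-\mathcal C(\rho,u),\qquad\hat u=b\ \text{ on }\partial\Omega .
\]
The map $\mathcal T:\mathcal X\to\mathcal X$ is continuous and compact. To apply the Leray--Schauder theorem we must bound the solutions of $u=t\mathcal Tu$, $0<t\le1$. For these, $u=t\hat u$ and
\begin{equation}\label{reg3}
-\dv\Sv(\nabla\hat u)+\nabla p+t^2\mathcal C(\rho,\hat u)=\rho f .
\end{equation}

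Here a layer of constant thickness $h\le\ell_0$ suffices. Let $\Phi_h=\curl((1-d/h)_+^3\mathbf A)$ and $\hat v=\hat u-\Phi_h$. Then $|\Phi_h|\le C$ and $|\nabla\Phi_h|\le C/h$. Poincar\'e's inequality, Sobolev's inequality and interpolation give
\[
\|\hat v\|_{L^2(d<h)}\le Ch\|\nabla\hat v\|_2,\qquad\|\hat v\|_{L^3(d<h)}\le Ch^{1/2}\|\nabla\hat v\|_2 .
\]
Test \eqref{reg3} with $\hat v$. By \eqref{reg2}, $\int p\dv\hat v\le0$. The convective term satisfies
\begin{align*}
\Big|\int\mathcal C(\rho,\hat u)\cdot\hat v\Big|
&=\frac12\Big|\int\rho\big((\hat u\cdot\nabla\Phi_h)\cdot\hat v-(\hat u\cdot\nabla\hat v)\cdot\Phi_h\big)\Big|\\
&\le C\|\rho\|_6\big(1+h^{1/2}\|\nabla\hat v\|_2\big)\|\nabla\hat v\|_2 .
\end{align*}
Therefore
\[
\|\nabla\hat v\|_2\le C\big(h^{-1/2}+\|\rho\|_6\big)+Ch^{1/2}\|\rho\|_6\|\nabla\hat v\|_2 .
\]
As in \cite{FJP}, we let the thickness depend on the quantity that is not under control. The choice $h=c\,(1+\|\rho\|_6)^{-2}$, with $c$ small, gives $\|\hat u\|_{H^1}\le C(1+\|\rho\|_6)$. Now \eqref{press} and \eqref{reg3} yield
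\[
\varepsilon\|\rho\|_8^4\le\|p\|_2\le C\big(1+\|\hat u\|_{H^1}+\|\rho\|_6(1+\|\hat u\|_{H^1}^2)\big)\le C(1+\|\rho\|_8)^3 .
\]
Hence, uniformly in $t$ and $\eta$,
\begin{equation}\label{reg4}
\|\hat u\|_{H^1}+\|\rho\|_8+\|p\|_2\le C(\varepsilon).
\end{equation}

For fixed $\eta$ this bound improves by elliptic regularity. Since $\rho u$ is bounded in $L^{24/7}$, equation \eqref{reg1} bounds $\rho$ in $W^{1,24/7}\subset L^\infty$, and then in $W^{1,6}$. Equation \eqref{reg3} then bounds $\hat u$ successively in $W^{2,3/2}$, $W^{2,2}$ and $W^{2,6}$. So $\mathcal T$ has a fixed point, and it satisfies \eqref{reg4}.

Now let $\eta\to0$. By \eqref{reg2} and \eqref{reg4}, $\eta\|\nabla\rho\|_2^2\le C(\varepsilon)$. So \eqref{reg1} gives
\[
\Big|\int\rho u\cdot\nabla\phi\Big|\le C(\varepsilon)\,\eta^{1/2}\|\phi\|_{H^1}.
\]
We have $\mathcal C(\rho,u)=\dv(\rho u\otimes u)-\frac12u\dv(\rho u)$. Taking $\phi=u\cdot\varphi$ shows that \eqref{mom} holds up to an error $C(\varepsilon)\eta^{1/2}\|\varphi\|_{W^{1,5}}$. Lemma \ref{L:compact}(b), with $s=5/4$, produces a weak solution with pressure $p_\varepsilon$. It is regular by \eqref{reg4}.

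\subsection{Proof of Theorem \ref{T:main}}
Let $\varepsilon_j\to0$, and take the regular solutions just constructed. By Proposition \ref{P:apriori} they satisfy the hypotheses of Lemma \ref{L:compact}(a). The limit is a weak solution of \eqref{NS}--\eqref{BC}, and it satisfies \eqref{main1}.

Let $f=0$ and $U=1$. By Lemma \ref{L:compact}, the quantities $P$ of the approximations converge to that of the limit. So \eqref{diss} passes to the limit by lower semicontinuity, and this is \eqref{main2}. For general $U$, put $\rho_0=U^{2/(\gamma-1)}$. The pair $(\rho/\rho_0,u/U)$ must solve the problem with wall velocity $b$, mass $M/\rho_0$ and viscosities $\mu/(\rho_0U)$, $\lambda/(\rho_0U)$. The constant in \eqref{diss} does not depend on $\mu$ or $M$. We apply the case $U=1$ and multiply by $\rho_0U^3$. \qed

\section{Conclusion and Commentary}

We have shown that an isentropic gas in a smooth container has a steady state for every smooth tangential motion of the wall, in the range of exponents previously known for a wall at rest. The new ingredient is the layer of Lemma \ref{L:delta}. It is thin where the dissipation concentrates, so the velocity inside it is controlled by \eqref{W}. It is also thick enough on average that its viscous cost $Y$ is a small fraction of the dissipation.

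Three questions are not settled here. The first concerns inflow and outflow. When $b\cdot\mathbf n\ne0$, the bound $|\mathbf A|\le Cd$ is lost and the mass is no longer prescribed, so our estimates do not apply. The second is the isothermal case $\gamma=1$, where the absorption leading to \eqref{X} fails. The third is the existence of a bounded absorbing set for the time-dependent problem with a sliding wall. That would require control of $\partial_t\delta$, which It\^o's formula supplies in \cite{FJP} and for which we have no substitute.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L:compact}]
We follow \cite{Li,Fe}. Let $T$ be smooth, concave and nondecreasing, with $T(z)=z$ on $[0,1]$ and $T=2$ on $[3,\infty)$. Put $T_k(z)=kT(z/k)$ for $k\in\mathbb N$. We pass to a subsequence along which $u_j\to u$ almost everywhere and all the limits below exist. Weak limits are denoted by a bar.

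\emph{Step 1: weak limits.} Suppose $h_j\rightharpoonup h$ in $L^1$ and $h_ju_j$ is bounded in some $L^q$, $q>1$. Then $h_ju_j\rightharpoonup hu$ by Egorov's theorem. Hence $\rho_ju_j\rightharpoonup\rho u$ and $\rho_ju_j\otimes u_j\rightharpoonup\rho u\otimes u$ in $L^s$. So $\dv(\rho u)=0$ in $\R^3$, and \eqref{mom} holds with $\bar p$ in place of $p$. If $\varepsilon_j\to0$, then $\varepsilon_j\rho_j^4$ tends to zero in measure and is bounded in $L^s$. In both cases, therefore, $p_j-p_\varepsilon(\rho_j)\to0$ in $L^1$.

\emph{Step 2: the effective viscous flux.} Let $g_j=T_k(\rho_j)-\overline{T_k}$, extended by zero, and $\phi_j=\nabla\Delta^{-1}g_j$. Then $\phi_j$ is bounded in $W^{1,q}(\Omega)$ for all $q<\infty$ and tends to zero uniformly. Test the momentum equation with $\zeta\phi_j$, where $\zeta\in C_c^\infty(\Omega)$. Every term containing $\phi_j$ without a derivative tends to zero. Since $\nabla\phi_j$ is symmetric, integration by parts gives
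\[
\int\zeta\,\Sv(\nabla u_j):\nabla\phi_j=(2\mu+\lambda)\int\zeta g_j\dv u_j+o(1).
\]
The field $h_j=\rho_ju_j\cdot\nabla\phi_j$ tends to zero in distributions, by the continuity equation. Both $h_j$ and $h_j\cdot u_j$ are bounded in $L^q$ for $1<q<s$. By Step 1, $\int\zeta h_j\cdot u_j\to0$. Letting $\zeta\uparrow1$ and using equi-integrability, we obtain
\begin{equation}\label{flux}
\lim_j\int p_jg_j=(2\mu+\lambda)\lim_j\int g_j\dv u_j .
\end{equation}

\emph{Step 3: oscillations.} Put $o_k=\lim_j\int|T_k(\rho_j)-T_k(\rho)|^{\gamma+1}$. The left side of \eqref{flux} equals
\[
\lim_j\int\big(p_\varepsilon(\rho_j)-p_\varepsilon(\rho)\big)\big(T_k(\rho_j)-T_k(\rho)\big)+\int\big(\bar p-p_\varepsilon(\rho)\big)\big(T_k(\rho)-\overline{T_k}\big).
\]
The first term is at least $o_k$. The second is nonnegative, because $p_\varepsilon$ is convex and $T_k$ is concave. By lower semicontinuity, $\|T_k(\rho)-\overline{T_k}\|_{\gamma+1}\le o_k^{1/(\gamma+1)}$. Since $\gamma+1>2$, the right side of \eqref{flux} is at most $Co_k^{1/(\gamma+1)}$. Hence $o_k\le C$ uniformly in $k$. The bound on $\rho_j$ in $L^s$ shows that $\overline{T_k}\to\rho$ and $T_k(\rho)\to\rho$ in $L^1$. By interpolation,
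\begin{equation}\label{osc}
\|T_k(\rho)-\overline{T_k}\|_2\to0\qquad\text{as }k\to\infty .
\end{equation}

\emph{Step 4: the limit satisfies \eqref{cont}.} In case (b) this follows from Proposition \ref{P:facts}(iii). In case (a) we have $\dv(\overline{T_k}u)=F_k$ in $\R^3$, where $F_k$ is the weak limit of $(T_k(\rho_j)-\rho_jT_k'(\rho_j))\dv u_j$. After subtracting a linear function, we may assume that $\Gamma'=0$ on $[N,\infty)$. Since $0\le T_k(z)-zT_k'(z)\le T_k(z)\mathbf 1_{z\ge k}$,
\[
\|\Gamma'(\overline{T_k})F_k\|_1\le C\limsup_j\|T_k(\rho_j)\mathbf 1_{\rho_j\ge k}\|_{L^2(\overline{T_k}\le N)} .
\]
On $\{\overline{T_k}\le N\}$, Step 3 bounds the upper limit of the $L^{\gamma+1}$ norms of $T_k(\rho_j)$ uniformly in $k$. Also $\|T_k(\rho_j)\mathbf 1_{\rho_j\ge k}\|_1\le Ck^{1-s}$. By interpolation, $\Gamma'(\overline{T_k})F_k\to0$ in $L^1$. We apply Proposition \ref{P:facts}(iii) to $\overline{T_k}$ and let $k\to\infty$, which gives \eqref{cont}.

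\emph{Step 5: strong convergence.} In both cases $\int T_k(\rho_j)\dv u_j\le0$. By Step 4 and \eqref{beta}, $\int T_k(\rho)\dv u=0$. So \eqref{flux} and Step 3 give
\[
o_k\le(2\mu+\lambda)\int\big(T_k(\rho)-\overline{T_k}\big)\dv u ,
\]
which tends to zero by \eqref{osc}. Since $\|\rho_j-T_k(\rho_j)\|_1\le Ck^{1-s}$, it follows that $\rho_j\to\rho$ in $L^1$. Therefore $\bar p=p_\varepsilon(\rho)$, and the limit is a weak solution.
\end{proof}

\end{document}
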